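\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremNoN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hilbp}{{\mathcal{H}\textnormal{ilb}_{p(t)}^n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The dimension of the Hilbert scheme, up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05, 13P10, 13D40}
\keywords{Hilbert scheme, Borel-fixed ideal, Gotzmann coefficients, tangent space}

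\begin{abstract}
For every admissible Hilbert polynomial $p(t)$ in $\PP^n$, we determine the dimension of the Hilbert scheme $\hilbp$ up to a factor depending only on $n$. The answer is an explicit function of the Gotzmann coefficients of $p(t)$ and holds in every characteristic. The same function gives the largest dimension of a tangent space, and the optimal number of variables for the charts of an affine open cover. For constant $p(t)$ this is the theorem of Brian\c{c}on and Iarrobino. In general the formula has three parts. Two of them come from the lexicographic component and from fat points. The third comes from multiple structures on a plane, and for $n\geq 4$ it can exceed the other two by an arbitrarily large factor. Multiple structures on linear spaces of other positive dimensions contribute no further term.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's Hilbert scheme $\hilbp$ parametrizes the closed subschemes of $\PP^n$ with Hilbert polynomial $p(t)$ \cite{Gro}. The purpose of this paper is to find out how large it is, for all polynomials $p(t)$ at once.

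We work over an algebraically closed field $K$ of any characteristic. We assume that $n\geq 2$ and that $p(t)$ is non-zero of degree less than $n$. By \cite{gotz}, there are unique integers $a_0,\dots,a_{n-1}\geq 0$ such that
\begin{equation}\label{gotzmann}
p(t)=\sum_{i=0}^{n-1}\ \sum_{k=e_{i+1}}^{e_i-1}\binom{t-k+i}{i},
\qquad e_i=a_i+\dots+a_{n-1},\quad e_n=0 .
\end{equation}
We call them the \emph{Gotzmann coefficients} of $p(t)$. Their sum $r=e_0$ is the Gotzmann number.

Few results hold for every $p(t)$. The Hilbert scheme is connected \cite{Har}, its radius is at most $\deg p(t)+1$ \cite{Ree}, and the lexicographic point is smooth \cite{RS}. The smooth Hilbert schemes are classified in \cite{SS}, following \cite{Sta}; for recent work on the radius and on Quot schemes see \cite{Ram}. The dimension of the lexicographic component is computed in \cite[Theorem 4.1]{RS} and has the order of $\sum_{i\geq 0}a_i^{i+1}$. Other components can be much larger, and they cannot be listed in any reasonable sense \cite{Vak}.

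The closest earlier result concerns points. If $p(t)=a_0$ is constant, then $\dim\hilbp$ has the order of $a_0^{2-2/n}$. The lower bound is due to Iarrobino \cite{Iar} and the upper bound to Brian\c{c}on and Iarrobino \cite{BI}; for $n=3$ the constant was improved in \cite{RaS}. For the Chow varieties of $\PP^n$, which ignore the scheme structure, the dimension is known by \cite{EH,Leh}. To our knowledge, no estimate of the correct order was available for arbitrary Hilbert schemes.

The question also matters for computations. Bertone, Lella and Roggero \cite{BLR} cover $\hilbp$, in characteristic $0$, by translates of affine charts attached to Borel-fixed ideals. They then embed these charts in affine spaces much smaller than the cells of the ambient Grassmannian. The dimensions of the tangent spaces limit how far any such reduction can go.

To state the result, we write $f\lesssim g$ if $f\leq Cg$ for a constant $C$ depending only on $n$, and $f\asymp g$ if $f\lesssim g\lesssim f$. For $2\leq c\leq n-2$ put
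\begin{equation}\label{defy}
s_c=a_2+\dots+a_c,\qquad y_c=\min\Big\{a_2,\ \frac{a_0}{a_1s_c}\Big\},
\end{equation}
with $y_c=0$ if $a_1a_2=0$, and define
\begin{equation}\label{defPhi}
\Phi=a_0^{2-2/n}+\sum_{i=1}^{n-1}a_i^{i+1}+a_1^2\sum_{c=2}^{n-2}y_c^{\,1-1/c}.
\end{equation}

\begin{TheoremNoN}
For every admissible Hilbert polynomial $p(t)$ in $\PP^n$,
\[
\dim\hilbp\ \asymp\ \max_{X\in\hilbp}\dim T_X\hilbp\ \asymp\ \Phi .
\]
\end{TheoremNoN}

The first term of $\Phi$ accounts for fat points and the second for the lexicographic component. One might expect these two to suffice, but for $n\geq4$ they do not. The last term comes from multiple planes, and each of its summands dominates all the rest of $\Phi$ for suitable $p(t)$ (Example \ref{needed}). We do not determine the best constants in the theorem.

In Section \ref{sec:notation} we reduce the upper bound to Borel-fixed ideals, and we decompose the monomials outside such an ideal into cones of dimensions $1,\dots,n$, whose vertices we call cells.

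In Section \ref{sec:cells} we compare this decomposition with \eqref{gotzmann}. Any departure from the lexicographic pattern in dimension $i$ uses up part of the coefficient $a_{i-1}$, and the amount used is at least quadratic in the size of the departure. Thus $a_0$ controls the departures in all dimensions, more and more tightly as the dimension grows. This is why planes are the last linear spaces to contribute a term to $\Phi$.

In Section \ref{sec:tangent} we deduce the upper bound for the tangent spaces (Theorem \ref{upper}). In Section \ref{sec:families} we construct families that give the lower bound (Theorem \ref{lower}), which completes the proof. It follows that every chart of the Borel cover embeds in an affine space of dimension $\lesssim\Phi$, and that this order is optimal (Corollary \ref{charts}). Section \ref{sec:examples} contains some examples.

\section{Hilbert polynomials, Borel-fixed ideals and cells}\label{sec:notation}

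Let $S=K[x_0,\dots,x_n]$ with $x_0<\dots<x_n$, and let $R_i=K[x_{i+1},\dots,x_n]$, so that $R_n=K$. We denote by $|u|$ the degree of a monomial $u$, and by $\min(u)$ the smallest variable dividing it, with $\min(1)=x_n$. For a real number $z$ we put $z_+=\max\{z,0\}$.

\subsection{The Hilbert polynomial}

We abbreviate the polynomial $\binom{t-k+i}{i}$ to $[k]_i$. For $i\geq1$ and $\delta\leq k$, Pascal's rule gives
\begin{equation}\label{shift}
[\delta]_i=[k]_i+\sum_{h=\delta}^{k-1}[h]_{i-1}.
\end{equation}

\begin{remark}\label{residual}
Adding a disjoint subscheme of length $m$ to $X$ raises $a_0$ by $m$. Next, let $X\subset\PP^{l}$ have $a_{l-1}=0$, and let $f$ be a non-zero form of degree $a$ on $\PP^l$. The subscheme with ideal sheaf $f\mathcal I_X$ has Hilbert polynomial $\sum_{k=0}^{a-1}[k]_{l-1}+p_X(t-a)$. It therefore has the same coefficients $a_0,\dots,a_{l-2}$ as $X$, and it has $a_{l-1}=a$. It determines $X$, and it determines $f$ up to a scalar. Embedding $\PP^l$ linearly in $\PP^{l+1}$, one can repeat the operation. This is the residual construction of \cite{RS,SS}.
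\end{remark}

\subsection{Borel-fixed ideals}

The tangent space to $\hilbp$ at $X$ is $\Hom(\mathcal I_X,\mathcal O_X)$. The locus where its dimension is maximal is closed and stable under $\mathrm{GL}(n+1)$. By Borel's fixed point theorem, this locus contains a point whose saturated ideal is monomial and is preserved by the substitutions $x_i\mapsto x_i+x_j$ with $i<j$. Since $x_j^\alpha$ occurs in $(x_i+x_j)^\alpha$ with coefficient $1$, that ideal has the following property in every characteristic.

\begin{definition}
A non-zero monomial ideal $J\subseteq S$ is \emph{weakly Borel} if, for every monomial $u\in J$ and all $i<j$, the monomial obtained from $u$ by substituting $x_j$ for $x_i$ lies in $J$.
\end{definition}

From now on $J$ is saturated and weakly Borel, $p(t)$ is the Hilbert polynomial of $S/J$, and
\[
J_i=(J:x_i^\infty)\qquad (0\leq i\leq n).
\]
For $0\leq i\leq n-1$, a \emph{cell of level $i$} is a monomial of $R_i$ lying in $J_{i+1}$ but not in $J_i$. We denote by $C_i$ the set of these cells.

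\begin{lemma}\label{filtration}
We have $J=J_0\subseteq J_1\subseteq\dots\subseteq J_n=S$. Each $J_i$ is weakly Borel and is generated by monomials of $R_i$. The set $C_i$ is finite, and it is a basis of $Q_i:=J_{i+1}/J_i$ over $K[x_0,\dots,x_i]$. In particular
\begin{equation}\label{cellpoly}
p(t)=\sum_{i=0}^{n-1}\sum_{u\in C_i}[\,|u|\,]_i .
\end{equation}
\end{lemma}

\begin{proof}
If $ux_i^k\in J$ and $j>i$, substituting $x_j$ for $x_i$ shows that $u\in J_j$. This gives the inclusions, and $J=\bigcap_iJ_i=J_0$ because $J$ is saturated. If $h<i$ and $ux_hx_i^k\in J$, substituting $x_i$ for $x_h$ shows that $u\in J_i$. Hence $J_i$ is generated in $R_i$, and in particular $J_n=S$.

It follows that $J_i$ is preserved by substituting $x_j$ for $x_h$ when $h\leq i$. When $i<h<j$, the same conclusion comes from applying the substitution to $ux_i^k\in J$. Finally, each generator of $J_{i+1}$ is multiplied into $J$ by a power of each variable of $R_i$, so $C_i$ is finite. It is a basis because $J_i$ and $J_{i+1}$ are both generated in $R_i$.
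\end{proof}

Comparisons between decompositions of this kind and the lexicographic ideal go back to \cite{Har}. They are used in \cite{Ree,MS,CLMR,Sta} to study the radius, the regularity and the list of Borel-fixed ideals. We will need a quantitative version.

\subsection{The decomposition of a cell}

Let $P_i$ be the set of monomials $h\in J_i$ such that $h=1$ or $h/\min(h)\notin J_i$. This is the Pommaret basis of $J_i$ \cite{Sei}; for a strongly stable ideal it is the minimal monomial basis \cite{EK}. It lies in $R_i$ and generates $J_i$. By definition,
\begin{equation}\label{newgen}
h\in P_i\setminus P_{i+1}\ \Longrightarrow\ h/\min(h)\in C_i .
\end{equation}
Since $P_n=\{1\}$, all the sets $P_i$ are finite.

Every monomial of $J_{i+1}$ can be written uniquely as $g\cdot v$, where $g\in P_{i+1}$ and $v$ involves only variables $\leq\min(g)$. Indeed, $g$ is obtained by removing the smallest variable repeatedly, for as long as the result stays in $J_{i+1}$. For cells of level $i$, the notation $g\cdot v$ always refers to this decomposition. The cell is \emph{transversal} if $v$ involves a variable other than $x_{i+1}$. For $g\in P_{i+1}$ we put
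\[
V_g=\{v\ :\ g\cdot v\in C_i\}.
\]

We say that a finite set $V$ of monomials in variables $z_1<\dots<z_c$ is \emph{descending} if it is closed under taking divisors and its complement is closed under substituting $z_s$ for $z_h$, for all $h<s$. As $J_i$ is weakly Borel, $V_g$ is descending in the variables $x_{i+1},\dots,\min(g)$.

\begin{lemma}\label{volume}
Let $V$ be descending in $z_1,\dots,z_c$, where $c\leq n$, and let $w$ be the number of its elements that involve a variable other than $z_1$. For $1\leq k<c$, the set $W$ of the elements $v\neq1$ of $V$ that involve only $z_{k+1},\dots,z_c$ satisfies $|W|\lesssim w^{1-k/c}$.
\end{lemma}

\begin{proof}
We may assume $w\geq1$. For $v\in W$ choose a variable $z_s$ with the largest exponent $\alpha$ in $v$, so that $\alpha\geq|v|/c$. Replace the factor $z_s^\alpha$ of $v$ by $z_s$ times any monomial of degree $\alpha-1$ in $z_1,\dots,z_k,z_s$. This gives at least $\alpha^k/k!$ monomials. Each of them is divisible by $z_s$ and returns to $v$ when $z_s$ is substituted for $z_1,\dots,z_k$. So they are among the $w$ elements above, and each arises from at most $c$ elements $v$. Hence $\sum_{v\in W}|v|^k\lesssim w$.

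Counting separately the elements of degree at most $H=w^{1/c}$ and the others, we get $|W|\lesssim H^{c-k}+w/H^k=2w^{1-k/c}$.
\end{proof}

\section{Cells and Gotzmann coefficients}\label{sec:cells}

We now transform \eqref{cellpoly} into \eqref{gotzmann} by means of \eqref{shift}, one level at a time, and record what each step passes on to the next.

We construct multisets $E_{n-1}=\emptyset,E_{n-2},\dots,E_0$ of non-negative integers. Let $D_i$ be the multiset formed by $E_i$ and the degrees of the cells of level $i$. The construction maintains the following conditions, which hold for $i=n-1$:
\begin{enumerate}[(a)]
\item the elements of $P_{i+1}$ have degree at most $e_{i+1}$, and the elements of $E_i$ are smaller than $e_{i+1}$;
\item $\displaystyle p(t)=\sum_{j>i}\sum_{k=e_{j+1}}^{e_j-1}[k]_j+\sum_{\delta\in D_i}[\delta]_i+\sum_{j<i}\sum_{u\in C_j}[\,|u|\,]_j$.
\end{enumerate}

Assume that they hold for $i$. Comparing (b) with \eqref{gotzmann} gives $|D_i|=a_i$. By (a), and because the sets $V_g$ are closed under taking divisors, the integers $\geq e_{i+1}$ that occur in $D_i$ form an interval $e_{i+1},\dots,e_{i+1}+\ell_i-1$, with $\ell_i\geq0$. Remove one copy of each of them from $D_i$. We call the remaining elements $\delta_1,\dots,\delta_{m_i}$ the \emph{exceptional degrees} of level $i$; here $m_i=a_i-\ell_i$. Put $k_j=e_{i+1}+\ell_i+j-1$. In any numbering of the exceptional degrees we have $k_j-\delta_j\geq j$. Define
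\begin{equation}\label{defeps}
\varepsilon_i=\sum_{j=1}^{m_i}(k_j-\delta_j)=\sum_{k=e_{i+1}}^{e_i-1}k-\sum_{\delta\in D_i}\delta .
\end{equation}
Cells of level $i$ have degree less than $e_i$, so by \eqref{newgen} the elements of $P_i$ have degree at most $e_i$. If $i\geq1$, let $E_{i-1}$ be the union, with multiplicities, of the intervals $\{\delta_j,\dots,k_j-1\}$. It does not depend on the numbering and has $\varepsilon_i$ elements. Condition (a) holds for $i-1$, and so does (b) by \eqref{shift}.

We put $m_n=\varepsilon_n=0$ and $M_i=m_i+1$. A cell $s$ of level $i$ is a \emph{socle cell} if $x_js\in J_i$ for all $j>i$. These cells form a basis of the socle of $R_i/(J_i\cap R_i)$. We denote their number by $\tau_i$, with $\tau_n=0$.

\begin{lemma}\label{cost}
For $0\leq i\leq n-1$ the following hold.
\begin{enumerate}[(i)]
\item\label{c1} $|C_i|\leq a_i$, $\ \varepsilon_{i+1}\leq m_i\leq a_i$, and $m_i(m_i+1)\leq2\varepsilon_i$. In particular $m_i\leq\varepsilon_i$.
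\item\label{c2} $\sum_{u\in C_i}(e_{i+1}-|u|)_+\leq\varepsilon_i$. If $\delta$ is an exceptional degree, or the degree of a socle cell, of level $i$, then $e_i-\delta\leq\varepsilon_i+1$.
\item\label{c3} There are at most $2M_i$ transversal cells of level $i$. In each degree greater than $e_{i+1}+M_i$ there is at most one cell of level $i$, and it is not transversal.
\item\label{c4} $m_ia_i\leq5\varepsilon_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{c1}) We have $|D_i|=a_i$, all the elements of $E_i$ are exceptional, and $k_j-\delta_j\geq j$.

(\ref{c2}) The first inequality holds because degrees below $e_{i+1}$ are exceptional and $k_j\geq e_{i+1}$. If $\delta$ is exceptional, number it last; then $\varepsilon_i\geq k_{m_i}-\delta=e_i-1-\delta$. Now let $s$ be a socle cell whose degree is not exceptional. Then $|s|\geq e_{i+1}$ and $s$ is the only cell of its degree. A cell of higher degree would have a divisor in $C_i$ of degree $|s|$, and so would be a proper multiple of $s$, which is impossible. Hence $|s|=e_{i+1}+\ell_i-1$ and $e_i-|s|=m_i+1\leq\varepsilon_i+1$.

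(\ref{c3}) Call an integer \emph{repeated} if it is the degree of two different cells of level $i$. At most $m_i$ integers are repeated. If $g\cdot v$ is transversal, every integer strictly between $|g|$ and $|gv|$ is repeated. When $v$ involves two variables, this is seen on the divisors of $v$. When $v=x_j^\alpha$ with $j>i+1$, it is seen on the cells $g\cdot x_j^k$ and $g\cdot x_{i+1}^k$. Thus $|v|\leq M_i$ and $|gv|\leq e_{i+1}+M_i$. The number of cells of degree at most $e_{i+1}+M_i$ is at most $m_i+(M_i+1)=2M_i$.

If two different non-transversal cells $g\cdot x_{i+1}^\alpha$ and $g'\cdot x_{i+1}^\beta$ have the same degree $\delta\geq e_{i+1}$, then $g\neq g'$, and all the integers from $e_{i+1}$ to $\delta$ are repeated. So $\delta<e_{i+1}+m_i$.

(\ref{c4}) By (\ref{c3}) every exceptional degree is at most $e_{i+1}+M_i$. Hence $\varepsilon_i\geq m_i(\ell_i-M_i)=m_ia_i-m_i(2m_i+1)$, and $m_i(2m_i+1)\leq4\varepsilon_i$ by (\ref{c1}).
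\end{proof}

Next we count generators. Let $\mu_i=|P_i|$, and let $\mu_{i,j}$ be the number of $h\in P_i$ with $\min(h)=x_j$. For $j>i$, let $\nu_{i,j}$ be the number of cells $g\cdot v$ of level $i$ with $\min(g)\geq x_j$ and $v\in R_j$. If $s$ is a socle cell of level $i$, then $x_{i+1}s\in P_i$, so $\tau_i\leq\mu_i$.

\begin{lemma}\label{generators}
For $0\leq i<j\leq n$ we have $\mu_{i,j}+\nu_{i,j}\lesssim M_i^{(n-j)/(n-i)}$. In particular $\mu_i\lesssim M_i^{1-1/(n-i)}$. Moreover $\mu_1\lesssim M_0^{1-2/n}$.
\end{lemma}

\begin{proof}
We use descending induction on $i$. First we show that
\begin{equation}\label{previous}
\mu_{i+1,l}\lesssim M_i^{(n-l)/(n-i)}\qquad (i<l\leq n).
\end{equation}
For $i=n-1$ this holds because $P_n=\{1\}$. For $i\leq n-2$ we have $\mu_{i+1,i+1}=0$. The other cases follow from the inductive hypothesis, since $M_{i+1}^2\lesssim M_i$ by Lemma \ref{cost}(\ref{c1}) and $2(n-i-1)\geq n-i$.

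Fix $l\geq j$, and consider the elements $g\in P_{i+1}$ with $\min(g)=x_l$. The cells $g\cdot1$ contribute at most $\mu_{i+1,l}$ to $\nu_{i,j}$, which is within the required bound by \eqref{previous}. Other cells occur only if $l>j$. In that case put $\theta=(l-j)/(l-i)$, and let $w_g$ be the number of transversal cells of the form $g\cdot v$. We apply Lemma \ref{volume} to $V_g$, with $c=l-i$ and $k=j-i$. By H\"older's inequality, Lemma \ref{cost}(\ref{c3}) and \eqref{previous}, the number of these other cells is
\[
\lesssim\ \sum_g w_g^{\theta}\ \leq\ \mu_{i+1,l}^{1-\theta}(2M_i)^\theta\ \lesssim\ M_i^{(1-\theta)\frac{n-l}{n-i}+\theta}\ =\ M_i^{\frac{n-j}{n-i}} .
\]
Summing over $l$ gives the bound for $\nu_{i,j}$.

Let $h\in P_i\setminus P_{i+1}$ have $\min(h)=x_j$. Its decomposition in $J_{i+1}$ is $g\cdot vx_j^k$, with $k\geq1$, $v\in R_j$ and $\min(g)\geq x_j$. Then $g\cdot v$ is a cell of level $i$. It determines $h$, because $k$ is the least exponent with $gvx_j^k\in J_i$. Hence $\mu_{i,j}\leq\mu_{i+1,j}+\nu_{i,j}$, which completes the induction.

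The last assertion is \eqref{previous} for $i=0$, since $P_1\subset R_1$.
\end{proof}

At level $2$ we need a finer estimate for the socle, which is the source of the last term of $\Phi$.

\begin{lemma}\label{socle}
If $n\geq3$ and $a_2>0$, then
\[
\tau_2\lesssim1+\sum_{c=2}^{n-2}\min\{a_2,\varepsilon_2/s_c\}^{1-1/c}.
\]
\end{lemma}

\begin{proof}
The numbers in the statement depend only on the cells of level at least $2$, so we may assume $J=J_2$. We use induction on $n$. For $n=3$ we have $\tau_2=1$. Let $n\geq4$.

The ideal $J$ is contained in $J_{n-1}=(x_n^{a_{n-1}})$, and $\varepsilon_{n-1}=0$. Dividing $J$ by $x_n^{a_{n-1}}$ divides all cells of level at most $n-2$ by this monomial. It therefore does not change $a_i$, $\varepsilon_i$ or $\tau_i$ for $i\leq n-2$. So we may assume that $a_{n-1}=0$. Then $J_{n-1}=S$ and $e_2=s_{n-2}$.

Put $z=\min\{a_2,\varepsilon_2/e_2\}$. By Lemma \ref{generators} we have $\tau_2\lesssim M_2^{1-1/(n-2)}$, so we are done whenever $m_2\lesssim z$. Lemma \ref{cost} gives $m_2\leq\min\{a_2,5\varepsilon_2/a_2\}$. Hence we are done if
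\begin{equation}\label{easy}
e_2\lesssim a_2\qquad\text{or}\qquad a_2e_2\lesssim\varepsilon_2 .
\end{equation}

\emph{Case 1: $x_n\notin J_3$.} Then $x_n$ is a cell of some level $i$, with $3\leq i\leq n-2$. We claim that $1$ is an exceptional degree of level $i$. Otherwise $e_{i+1}\leq1$, and $x_n$ is the only cell of level $i$ and degree $1$. Then $J_{i+1}$ is generated in degree at most $1$. It differs from $(x_n)$ because $J_{n-1}=S$, so it contains $x_{n-1}$. But $x_{n-1}\notin J_i$, since $x_n\notin J_i$. Thus $x_{n-1}$ is a second cell of degree $1$, a contradiction.

By the claim and Lemma \ref{cost}, we have $m_i\geq1$ and $e_i\leq\varepsilon_i+2\leq3\varepsilon_i$. For $j<i$ we have $\varepsilon_j\geq m_j\geq\varepsilon_{j+1}\geq1$, and hence $a_j\leq5\varepsilon_j$. Therefore $e_3\lesssim\varepsilon_3\leq a_2$, and the first condition in \eqref{easy} holds.

\emph{Case 2: $x_n\in J_3$.} By \eqref{easy} we may assume $e_2\geq4a_2$, which forces $n\geq5$. The cells divisible by $x_n$ all have level $2$. They are the monomials $x_nv$, where $v$ runs through a set $V$ that is descending in $x_3,\dots,x_n$. Let $w=|V|\leq a_2$.

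The remaining cells are those of the saturated weakly Borel ideal $J'=J\cap K[x_0,\dots,x_{n-1}]$, which is non-zero because $J_{n-1}=S$. We mark its invariants with a prime. We have $a'_i=a_i$ for $3\leq i\leq n-2$, $E'_2=E_2$ and $a'_2=a_2-w$. Since $|v|+1\leq w$ for $v\in V$, formula \eqref{defeps} gives
\[
\varepsilon_2-\varepsilon'_2=\sum_{k=e_2-w}^{e_2-1}k-\sum_{v\in V}(|v|+1)\ \geq\ w(e_2-2w)\ \geq\ \frac{we_2}{2}.
\]
In particular $\varepsilon_2'\leq\varepsilon_2$ and $w\leq2z$. If $w>a_2/2$, the second condition in \eqref{easy} holds.

Suppose that $w\leq a_2/2$. Then $a_2'>0$ and $s'_c\geq s_c/2$, so by induction $\tau'_2$ satisfies the required bound. A socle cell of $J$ of level $2$ that is not divisible by $x_n$ is a socle cell of $J'$. If $x_nv$ is a socle cell, then $v$ is determined by the element of $V$ obtained from it by deleting $x_3$. By Lemma \ref{volume} there are $\lesssim1+w^{1-1/(n-2)}$ such elements. Since $w\leq 2z$, this completes the proof.
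\end{proof}

\begin{corollary}\label{planeterm}
We have $\tau_2a_1^2\lesssim\Phi$.
\end{corollary}

\begin{proof}
We may assume $\tau_2a_1>0$, so that $n\geq3$ and $a_2>0$. Lemma \ref{cost} gives $\varepsilon_2a_1\leq m_1a_1\leq5\varepsilon_1\leq5a_0$. Hence $\min\{a_2,\varepsilon_2/s_c\}\leq5y_c$, and Lemma \ref{socle} applies.
\end{proof}

\section{The tangent space at a Borel-fixed point}\label{sec:tangent}

Let $T_i$ be the dimension of the tangent space to the Hilbert scheme at the subscheme defined by $J_i$, with $T_n=0$. We will bound $T_0$ by bounding the differences $T_i-T_{i+1}$.

For $i\geq1$ the module $S/J_i$ is zero or has depth at least $2$, so $T_i=\dim\Hom_S(J_i,S/J_i)_0$. The exact sequences
\[
0\to Q_i\to S/J_i\to S/J_{i+1}\to0,\qquad 0\to J_i\to J_{i+1}\to Q_i\to0
\]
give
\begin{equation}\label{step}
T_i\leq T_{i+1}+A_i+B_i,
\end{equation}
where
\[
A_i=\dim\Hom_S(J_i,Q_i)_0,\qquad B_i=\dim\Ext^1_S(Q_i,S/J_{i+1})_0 .
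\]
For $i=0$ we use the associated sequences of sheaves. The sheaf of $Q_0$ is supported at $[1:0:\dots:0]$, so the two error terms can be computed in the chart $x_0=1$. Write $R=R_0$, $I_j=J_j\cap R$ and $N=I_1/I_0$. Then \eqref{step} holds for $i=0$ with
\[
A_0=\dim\Hom_R(I_0,N),\qquad B_0=\dim\Ext^1_R(N,R/I_1).
\]

\begin{lemma}\label{Bi}
For $0\leq i\leq n-1$ we have $B_i\lesssim\tau_{i+1}a_i^{i+1}$.
\end{lemma}

\begin{proof}
Let $i\geq1$ and $\mathfrak p=(x_{i+1},\dots,x_n)$. Ordering the cells by degree gives a filtration of $Q_i$ with quotients $(S/\mathfrak p)(-|u|)$, for $u\in C_i$. The variable $x_{i+1}$ kills $S/\mathfrak p$ and is a non-zero-divisor on $S/J_{i+1}$. Therefore
\[
\Ext^1_S(S/\mathfrak p,S/J_{i+1})\simeq\Hom_S\big(S/\mathfrak p,S/(J_{i+1},x_{i+1})\big)(1).
\]
The $\Hom$ module is free over $K[x_0,\dots,x_i]$ on the socle cells $s$ of level $i+1$. Hence
\[
B_i\leq\sum_{u\in C_i}\sum_{s}\dim K[x_0,\dots,x_i]_{|u|+1-|s|}.
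\]
By Lemma \ref{cost} we have $|u|+1-|s|\leq a_i+(e_{i+1}-|s|)\leq a_i+\varepsilon_{i+1}+1\leq2a_i+1$, which gives the bound.

For $i=0$, the same argument shows that $\dim\Ext^1_R(K,R/I_1)=\tau_1$, and $N$ has length at most $a_0$.
\end{proof}

\begin{lemma}\label{level0}
We have $A_0+B_0\lesssim a_0^{2-2/n}$.
\end{lemma}

\begin{proof}
The sequence $0\to I_0\to I_1\to N\to0$ gives
\[
A_0\leq\mu_1a_0+\dim\Ext^1_R(N,N).
\]
The groups $\Ext^q_R(N,N)$ are the cohomology of the Koszul complex of the commuting operators $[x_1,-],\dots,[x_n,-]$ on $\End_K(N)$. Consider first the Koszul complex of the first two operators, and let $h^q$ be the dimensions of its cohomology groups. The trace pairing gives $h^2=h^0$, and the Euler characteristic vanishes, so $h^1=2h^0$. Adding one operator does not increase $\dim H^0$, and it increases $\dim H^1$ by at most $\dim H^0$. Hence
\[
\dim\Ext^1_R(N,N)\leq nh^0=n\dim\End_{K[x_1,x_2]}(N).
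\]
Over $K[x_1,x_2]$ the module $N$ is generated by the cells $g\cdot v$ with $v\in R_2$, so $h^0\leq\nu_{0,2}\,a_0$. By Lemmas \ref{Bi} and \ref{generators},
\[
A_0+B_0\lesssim(\mu_1+\nu_{0,2})\,a_0\lesssim(1+a_0)^{1-2/n}a_0.\qedhere
\]
\end{proof}

For $i\geq1$, a homomorphism $J_i\to Q_i$ is determined by its values on $P_i$. Thus
\begin{equation}\label{Ai}
A_i\leq\sum_{h\in P_i}\sum_{u\in C_i}\dim K[x_0,\dots,x_i]_{|h|-|u|}.
\end{equation}

\begin{lemma}\label{level1}
We have $A_1\lesssim a_1^2+a_0^{2-2/n}$.
\end{lemma}

\begin{proof}
All $h\in P_1$ have degree at most $e_2+a_1$. We claim that at most one has degree greater than $e_2+M_1+1$. By Lemma \ref{cost}(\ref{c3}), the cells of level $1$ and degree greater than $e_2+M_1$ have the form $g\cdot x_2^k$, with $k\geq1$ and a single $g$. By \eqref{newgen}, such an $h$ is therefore $gx_2^{k+1}$, where $k$ is the largest exponent for which $g\cdot x_2^k$ is a cell. This proves the claim.

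Each summand in \eqref{Ai} is at most $(|h|-e_2)_++1+(e_2-|u|)_+$. By the claim and Lemma \ref{cost},
\[
A_1\leq a_1^2+\mu_1\big((M_1+2)a_1+\varepsilon_1\big)\lesssim a_1^2+\mu_1a_1+\mu_1\varepsilon_1 .
\]
Lemmas \ref{generators} and \ref{cost} give $\mu_1a_1\lesssim M_1a_1\lesssim a_1+\varepsilon_1$, as well as $\mu_1\lesssim(1+a_0)^{1-2/n}$ and $\varepsilon_1\leq a_0$. The result follows.
\end{proof}

\begin{lemma}\label{levelhigh}
For $2\leq i\leq n-1$ we have $A_i+B_i\lesssim a_i^{i+1}+a_0^{2-2/n}$.
\end{lemma}

\begin{proof}
In \eqref{Ai} we have $|h|-|u|\leq a_i+(e_{i+1}-|u|)\leq a_i+\varepsilon_i$. Moreover $\mu_i\lesssim M_i$ and $\tau_{i+1}\lesssim M_{i+1}\leq M_i$. By Lemmas \ref{Bi} and \ref{cost}(\ref{c4}),
\[
A_i+B_i\lesssim M_ia_i(a_i+\varepsilon_i)^i\lesssim a_i^{i+1}+\varepsilon_i^{i+1}.
\]
If $n=3$, then $i=n-1$ and $\varepsilon_i=0$. Let $n\geq4$. Lemma \ref{cost}(\ref{c1}) gives $\varepsilon_1\leq a_0$ and $\varepsilon_{j+1}^2\leq2\varepsilon_j$, so $\varepsilon_i\lesssim a_0^{2^{1-i}}$. Finally $(i+1)2^{1-i}\leq3/2\leq2-2/n$.
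\end{proof}

\begin{theorem}\label{upper}
For every $X\in\hilbp$ we have $\dim T_X\hilbp\lesssim\Phi$.
\end{theorem}

\begin{proof}
As seen in Section \ref{sec:notation}, we may assume that $X$ is defined by a saturated weakly Borel ideal $J$. By \eqref{step} we have $T_0\leq\sum_i(A_i+B_i)$. The term $B_1$ is bounded by Lemma \ref{Bi} and Corollary \ref{planeterm}. All the other terms are bounded by Lemmas \ref{level0}, \ref{level1} and \ref{levelhigh}.
\end{proof}

\section{Large families of subschemes}\label{sec:families}

We now realize each term of $\Phi$ by a family. Our families have constant Hilbert polynomial over an integral base, so they are flat. Their members are pairwise distinct, so the dimension of the base is a lower bound for $\dim\hilbp$. The first two constructions are those of \cite{RS} and \cite{Iar}.

\begin{lemma}\label{classical}
We have $a_0^{2-2/n}+\sum_{i\geq1}a_i^{i+1}\lesssim\dim\hilbp$.
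\end{lemma}

\begin{proof}
Start from the empty subscheme of $\PP^1$ and apply Remark \ref{residual} for $i=0,\dots,n-1$, with a form $f_i$ of degree $a_i$ on $\PP^{i+1}$. The result is a point of $\hilbp$. Letting only $f_i$ vary gives a family of dimension $\binom{a_i+i+1}{i+1}-1\gtrsim a_i^{i+1}$.

Next fix a subscheme $Y$ with coefficients $(0,a_1,\dots,a_{n-1})$, and a point outside $Y$ with maximal ideal $\mathfrak m$. If $1\leq a_0\leq n$, it is enough to add $a_0$ moving reduced points to $Y$. If $a_0>n$, let $k\geq1$ be the largest integer with $\binom{k+n}{n}\leq a_0$, and let $H=\dim\mathfrak m^k/\mathfrak m^{k+1}$. Then $H\gtrsim a_0^{1-1/n}$. The subspaces of $\mathfrak m^k/\mathfrak m^{k+1}$ of dimension $\lfloor H/2\rfloor$ define a family of dimension $\lfloor H^2/4\rfloor$ of fat points, all of the same length, which is at most $a_0$. Adding $Y$ and some fixed reduced points places this family in $\hilbp$.
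\end{proof}

The third construction starts from the familiar double structures on a linear space, with ideal $(x,y)^2+(Fx+Gy)$; see for instance \cite{CCN}. We replace the two forms $F,G$ by as many forms as the coefficients of $p(t)$ allow.

\begin{lemma}\label{planes}
For $2\leq c\leq n-2$ we have $a_1^2y_c^{1-1/c}\lesssim\dim\hilbp$.
\end{lemma}

\begin{proof}
Write $y=y_c$ and $s=s_c$. If $y<3(c+1)$, the claim follows from Lemma \ref{classical}, so assume $y\geq3(c+1)$. By \eqref{defy} we have $y^2\leq a_0/a_1$. If $a_0>a_1^2$, then $a_1^2y\leq a_1^{3/2}a_0^{1/2}\leq a_0^{5/4}$, and Lemma \ref{classical} applies again. So assume also that $a_0\leq a_1^2$. By Remark \ref{residual} it is enough to treat the case $n=c+2$, $a_{n-1}=0$. Then $e_2=s$.

Let $A=K[x_0,x_1,x_2]$ and $\mathfrak p=(x_3,\dots,x_n)$. For $3\leq i\leq c+1$ put $w_i=\prod_{j=i}^{c}x_{j+1}^{a_j}$, so that $|w_i|=e_i$ and $w_{c+1}=1$. Let
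\[
L=(w_ix_{i+1}\ :\ 3\leq i\leq c+1).
\]
This ideal contains $x_n$. Let $k\geq1$ be the largest integer with $\binom{k+c}{c}\leq y/3$, so that $k\gtrsim y^{1/c}$. Let $u_1,\dots,u_\lambda$ be the monomials of $L\cap R_2$ of degree at most $k$. Then $k\leq\lambda\leq y/3$, and hence
\begin{equation}\label{budget}
\lambda\leq a_2/3,\qquad k\leq s-\lambda,\qquad 3\lambda sa_1\leq a_0,\qquad s\leq\lambda s\leq a_1/3 .
\end{equation}

Put $f=w_3x_3^{a_2-\lambda}$, a monomial of degree $s-\lambda$ that is not in $L$, and define
\[
\mathfrak a=(L\cap\mathfrak p^{k+1})+\mathfrak pf .
\]
The monomials outside $L+(f)$ are those of the spaces $w_{i+1}x_{i+1}^hK[x_0,\dots,x_i]$, where $0\leq h<a_i$ for $3\leq i\leq c$, and $0\leq h<a_2-\lambda$ for $i=2$. Since $|f|\geq k$, the module $(L+(f))/\mathfrak a$ is free over $A$ on $f,u_1,\dots,u_\lambda$. Let $F$ be the $A$-submodule spanned by $f$ and by the $u_j$ of degree exactly $k$. It is killed by $\mathfrak p$. Since $x_n\in L$, its rank is at least $\binom{k+c-2}{c-1}\gtrsim y^{1-1/c}$.

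Let $\varepsilon=\sum_{j=1}^\lambda(s-\lambda+j-1-|u_j|)$ and $b=a_1-\varepsilon$. By \eqref{budget} we have $0\leq\varepsilon\leq\lambda s$ and $b\geq2a_1/3$. For a non-zero $\sigma\in F$ of degree $s-\lambda+b$, let $X_\sigma$ be the subscheme defined by $\mathfrak a+(\sigma)$. The submodule generated by $\sigma$ is $A\sigma$, which is free of rank one. So the Hilbert polynomial of $X_\sigma$ is
\[
\sum_{i=3}^{c}\sum_{h=e_{i+1}}^{e_i-1}[h]_i+\sum_{h=e_3}^{s-\lambda-1}[h]_2+\sum_{j=1}^\lambda[\,|u_j|\,]_2+\sum_{h=s-\lambda}^{s-\lambda+b-1}[h]_1 ,
\]
where the last sum is $[s-\lambda]_2-[s-\lambda+b]_2$.

We bring this to the form \eqref{gotzmann} by means of \eqref{shift}. Moving the degrees $|u_j|$ up to $s-\lambda,\dots,s-1$ creates $\varepsilon$ terms $[h]_1$ with $0\leq h<s$. We then move the $b$ terms of the last sum up to $s,\dots,s+b-1$, and the $\varepsilon$ new terms up to $s+b,\dots,s+a_1-1$. This creates a constant $a_0'$ with
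\[
0\leq a_0'\leq\lambda b+\varepsilon(s+a_1)\leq3\lambda sa_1\leq a_0 .
\]
Thus $X_\sigma$ has coefficients $(a_0',a_1,\dots,a_c)$. Adding $a_0-a_0'$ fixed reduced points outside the zero locus of $\mathfrak a$, we obtain a point of $\hilbp$.

The subscheme $X_\sigma$ determines the invertible subsheaf generated by $\sigma$ in the vector bundle $\widetilde F$ on $\PP^2$. Hence it determines $\sigma$ up to a scalar. The basis elements of $F$ have degree at most $s-\lambda$, so the family has dimension at least
\[
\operatorname{rank}(F)\binom{b+2}{2}-1\ \gtrsim\ y^{1-1/c}a_1^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
We have $\dim\hilbp\asymp\max_X\dim T_X\hilbp\asymp\Phi$.
\end{theorem}

\begin{proof}
Lemmas \ref{classical} and \ref{planes} give $\Phi\lesssim\dim\hilbp$. The dimension is at most the largest dimension of a tangent space, which is $\lesssim\Phi$ by Theorem \ref{upper}.
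\end{proof}

\begin{corollary}\label{charts}
Every affine open subscheme of $\hilbp$, and in particular every chart of the Borel cover of \cite{BLR}, has a closed embedding in an affine space of dimension $\lesssim\Phi$. Conversely, every affine open cover contains a chart that embeds only in affine spaces of dimension $\gtrsim\Phi$.
\end{corollary}

\begin{proof}
Let $T$ be the largest dimension of a tangent space, and embed the affine open subscheme $U$ as a closed subscheme of some $\Af^D$. The directions of the secant lines of $U$, the directions of its tangent vectors and its points at infinity form a subset of $\PP^{D-1}$ of dimension at most $2T$. If $D>2T+1$, we can project along a direction outside this subset. The projection is finite, injective and unramified on $U$, so it is a closed embedding. Repeating this, we embed $U$ in $\Af^{2T+1}$. For the converse, some chart has the same dimension as $\hilbp$.
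\end{proof}

Unlike the embeddings of \cite{BLR} by equations of degree at most $\deg p(t)+2$, these embeddings come with no bound on the degrees of the equations.

\section{Examples}\label{sec:examples}

We close with three examples that show the role of the different terms of $\Phi$.

\begin{example}
For curves of degree $d$ and arithmetic genus $g$ we have $a_1=d$ and $a_0=\binom{d-1}{2}-g$. Therefore, uniformly in $d$ and $g$,
\[
\dim\mathcal H\textnormal{ilb}^n_{dt+1-g}\ \asymp\ d^2+\left(\binom{d-1}{2}-g\right)^{2-2/n}.
\]
The same expression bounds $h^0$ of the normal sheaf of every one-dimensional subscheme with these invariants, up to a constant factor. In $\PP^3$ the last term of $\Phi$ is absent, and every Hilbert scheme has dimension $\asymp a_0^{4/3}+a_1^2+a_2^3$.
\end{example}

\begin{example}
Consider in $\PP^4$ the double planes with ideal $(x_3,x_4)^2+(Fx_3+Gx_4)$, where $F,G\in K[x_0,x_1,x_2]$ have degree $b\geq1$. Their Hilbert polynomial is $[0]_2+2[1]_2-[b+1]_2$, with coefficients $(a_0,a_1,a_2)=(b,b,2)$. Letting the plane vary too, we get a family of dimension
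\[
6+2\binom{b+2}{2}-1=b^2+3b+7 .
\]
The lexicographic component has dimension $b^2/2+O(b)$, while zero-dimensional subschemes of length $a_0=b$ have only $O(b^{3/2})$ parameters. So double planes already give about twice the dimension predicted by the two classical constructions.
\end{example}

\begin{example}\label{needed}
Let $n\geq4$, fix $c$ with $2\leq c\leq n-2$, and let $m$ be large. Take
\[
a_0=m^{2n+2},\qquad a_1=m^{2n},\qquad a_2=m,\qquad a_{c+1}=m^2,
\]
and let all the other coefficients be zero. Then
\[
a_0^{2-2/n}+\sum_{i\geq1}a_i^{i+1}\asymp m^{4n}.
\]
Moreover $y_{c'}=m$ for $c'\leq c$, and $y_{c'}<1$ for $c'>c$. Hence
\[
\dim\hilbp\asymp m^{4n+1-1/c}.
\]
The summand of index $c$ exceeds all the other terms of $\Phi$ by a factor that tends to infinity with $m$. In particular, none of the multiple plane terms can be omitted from \eqref{defPhi}.
\end{example}

\end{document}
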